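\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\rs}{\widehat{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\bif}{\mathrm{Bif}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fl}{Fl}

\title{No bifurcation current for transcendental meromorphic maps}
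\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of DeMarco, the bifurcation locus of a holomorphic family of rational maps is the support of a closed positive $(1,1)$-current. We prove that this fails in the full parameter space of every transcendental meromorphic map of finite type. In fact we find all closed positive $(1,1)$-currents carried by the bifurcation locus: they are the positive combinations of the hypersurfaces on which a singular value lies at the essential singularity. Similarly, these parameter spaces admit no Green current. We also give a natural family in which the failure is local. For natural families of entire maps of finite type, on the other hand, we show that the bifurcation locus is always the support of a closed positive current.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary of the Mandelbrot set has two descriptions. It is the set of parameters at which the Julia set of $z^2+c$ does not move holomorphically, and it is the set where a subharmonic function, the escape rate of the critical point, is not harmonic. The first description was extended to every holomorphic family $\{f_\la\}_{\la\in\Lambda}$ of rational maps by Ma\~n\'e, Sad and Sullivan \cite{MSS} and by Lyubich \cite{Lyu}. They split $\Lambda$ into an open dense stable locus and its complement, the \emph{bifurcation locus} $\bif$. The second was extended by DeMarco \cite{DeM1,DeM2}. If $L(\la)$ is the Lyapunov exponent of the measure of maximal entropy of $f_\la$, then $L$ is plurisubharmonic and
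\[
\bif=\supp dd^cL .
\]

DeMarco's theorem brought pluripotential theory into the study of parameter spaces. The current $dd^cL$ and its exterior powers describe the distribution of parameters with neutral cycles or preperiodic critical points \cite{BB,DF}; see \cite{Ber,Duj} for surveys. Bifurcation currents have since been constructed for families of Kleinian groups \cite{DD}, and they detect instability for endomorphisms of $\mathbb P^k$ \cite{BBD}.

For transcendental maps of \emph{finite type}, that is, with finitely many singular values, the first half of this theory is available. It is due to Eremenko and Lyubich \cite{EL} for entire maps, and to Astorg, Benini and Fagella \cite{ABF1,ABF2} for meromorphic maps. The second half has been missing. The degree and the entropy are infinite, so DeMarco's construction does not apply. This alone is no obstruction, since one can put summable weights on the preimages of a point. Invariant measures are obtained in this way in the thermodynamic formalism \cite{MU}, and in the recent work of Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP}. One is thus led to ask whether \emph{some} construction produces a current. Let us call \emph{bifurcation current} any closed positive $(1,1)$-current whose support is exactly $\bif$, with no requirement that it be canonical or have continuous potentials.
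\begin{quote}
Does the parameter space of a transcendental map of finite type carry a bifurcation current?
\end{quote}
We do not know of a formal conjecture on this question, nor of an earlier result in either direction. In this paper we show that the answer is always negative for the space of meromorphic deformations, and always positive for families of entire maps.

We work with \emph{natural families} of transcendental meromorphic maps of finite type (Definition~\ref{def:natural}). Every closed subset of a Riemann surface is the support of a measure, so a negative answer requires enough parameters. Let $G=\mathrm{PSL}_2(\C)$. We call a natural family \emph{M\"obius invariant} if $G$ acts holomorphically on $\Lambda$ and
\[
f_{M\cdot\la}=M\circ f_\la\qquad (M\in G,\ \la\in\Lambda).
\]
The main example is the full parameter space of a map $f$. It consists of the meromorphic maps $\varphi\circ f\circ\psi^{-1}$, where $\varphi$ and $\psi$ are orientation preserving homeomorphisms of the sphere and $\psi(\infty)=\infty$; see \cite{EL,ABF1}. For $f=\tan$, this is the space of all transcendental maps with two singular values. The smallest example is the orbit $\{M\circ f\}_{M\in G}$.

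Two subsets of $\Lambda$ play a special role. The first is the hypersurface
\[
\HH:=\{\la\in\Lambda:\ \infty\text{ is a singular value of }f_\la\}.
\]
It is a proper subset of $\bif$ (Lemma~\ref{lem:H}). The second is the \emph{shift locus} $\Sh$, where all singular values lie in the basin of one attracting fixed point. It is open and disjoint from $\bif$.

\begin{thmA}[Classification of currents]
Let $\{f_\la\}_{\la\in\Lambda}$ be a M\"obius invariant natural family of transcendental meromorphic maps of finite type. For a closed positive $(1,1)$-current $T$ on $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $T$ is supported in $\bif$;
\item $T$ vanishes on $\Sh$;
\item $T=\sum_jc_j[\HH_j]$, where $c_j\ge0$ and the $\HH_j$ are the irreducible components of $\HH$.
\end{enumerate}
In particular, $\Lambda$ carries no bifurcation current.
\end{thmA}

There is no hypothesis on the order of the maps, on their tracts, or on the nature of their singular values. The theorem applies to elliptic functions, which have no asymptotic values, as well as to maps without critical points. It is comparable to the rigidity of the Julia sets of H\'enon maps, which carry only one closed positive current up to scale (see \cite{DS}). Here, however, the few currents that exist do not fill the set.

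Theorem A rules out the two usual sources of bifurcation currents, namely Lyapunov exponents and hypersurfaces defined by multipliers.

\begin{corB}[Potentials and hypersurfaces]
In the setting of Theorem A:
\begin{enumerate}
\item a locally bounded plurisubharmonic function on $\Lambda$ which is pluriharmonic on $\Sh$ is pluriharmonic on $\Lambda$;
\item every closed irreducible hypersurface not contained in $\HH$ meets $\Sh$. In particular, no such hypersurface consists of maps with a neutral cycle, or of maps with an attracting cycle of period at least two.
\end{enumerate}
\end{corB}

In a rational family, the measures of maximal entropy are the slices of a closed positive current on $\Lambda\times\rs$, the Green current. This object has no meromorphic counterpart either, whatever measures one chooses on the Julia sets.

\begin{thmC}[No Green current]
In the setting of Theorem A, let $\mathcal J$ be the closure in $\Lambda\times\rs$ of $\{(\la,z):z\in J(f_\la)\}$. Every closed positive $(1,1)$-current supported in $\mathcal J$ is supported in $(\Lambda\times\{\infty\})\cup(\HH\times\rs)$.
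\end{thmC}

The proof of Theorem A is global. We restrict a potential of $T$ to affine lines in $G$ whose ends lie in $\Sh$. All these lines receive the same finite mass, and we locate this mass by letting the lines degenerate in two ways. Part of it could concentrate along the graph of $f$. Since $f$ has infinite degree, the first degeneration counts this part arbitrarily many times, so it vanishes. In the second degeneration the remaining mass is pushed towards $\HH$, and a minimum principle shows that it already lies on $\HH$. For quadratic rational maps, the behaviour of the bifurcation current near degenerate maps was studied by Berteloot and Gauthier \cite{BG}.

One might hope to recover a bifurcation current by deleting $\HH$, or by working in a small open set. This is not possible in general.

\begin{thmD}[A local obstruction]
There are a two-dimensional natural family of transcendental meromorphic maps with six singular values, none of them at $\infty$, and a parameter $\la_0$ in it, such that no neighbourhood of $\la_0$ carries a bifurcation current.
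\end{thmD}

Poles are essential in all of the above.

\begin{thmE}[Entire maps]
Every natural family of transcendental entire maps of finite type carries a bifurcation current.
\end{thmE}

This is consistent with Theorem A, because the M\"obius orbit of an entire map contains maps with poles. Theorem E is a short consequence of the work of Eremenko and Lyubich, and the current it provides is not canonical. We do not determine which natural families with poles, other than those of Theorems A and D, have a bifurcation current.

\medskip
\noindent\textbf{Organization of the paper}

Section~\ref{sec:prelim} contains the facts we need on natural families, currents and plane sets. The main work is done in Section~\ref{sec:orbit}, which treats a single M\"obius orbit. Theorems A and C and Corollary B are deduced in Section~\ref{sec:main}. Theorems D and E are proved in Sections~\ref{sec:local} and~\ref{sec:entire}, which depend only on Section~\ref{sec:prelim}.

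\medskip
\noindent\textbf{Notations}

We write $\D(a,r)$ for a Euclidean disk, $\D=\D(0,1)$, and $\delta_a$ for the Dirac mass at $a$. The operator $d^c$ is normalized by $dd^c\log|z|=\delta_0$. The abbreviation psh stands for plurisubharmonic and not identically $-\infty$ on any component. Hypersurfaces are closed analytic subsets of pure codimension one, and $[V]$ is the current of integration on $V$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Natural families and bifurcations}

Let $f:\C\to\rs$ be a transcendental meromorphic map; entire maps are allowed. It has finite type if the set $S(f)\subset\rs$ of its critical and asymptotic values is finite. Then $f$ is a covering of infinite degree over $\rs\setminus S(f)$. In particular, each point outside $S(f)$ has infinitely many preimages, all of them simple.

\begin{defi}[Natural families]\label{def:natural}
A holomorphic family $\{f_\la\}_{\la\in\Lambda}$ of meromorphic maps over a connected complex manifold is \emph{natural} if, near each $\la_0\in\Lambda$, one can write $f_\la=\varphi_\la\circ f_{\la_0}\circ\psi_\la^{-1}$. Here $\varphi_\la$ and $\psi_\la$ are quasiconformal homeomorphisms of $\rs$, holomorphic in $\la$, and $\psi_\la(\infty)=\infty$.
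\end{defi}

In such a family the singular values are locally holomorphic functions of $\la$. We shall use the following converse once.

\begin{thm}[Criterion for naturality, {\cite[Theorem 2.6]{ABF1}}]\label{thm:natural}
A holomorphic family of finite type meromorphic maps is natural if both $S(f_\la)$ and $f_\la^{-1}(S(f_\la))$ move holomorphically.
\end{thm}

A singular value $v(\la)$ is \emph{passive} at $\la_0$ if, on some neighbourhood of $\la_0$, either $f_\la^n(v(\la))\equiv\infty$ for some $n\geq 0$, or the maps $\la\mapsto f_\la^n(v(\la))$ are all defined and form a normal family. Otherwise it is \emph{active}. Thus a singular value whose orbit hits $\infty$ at $\la_0$, but not persistently, is active.

\begin{thm}[Stability, {\cite[Theorem E]{ABF1}}; see \cite{EL} for entire maps]\label{thm:stab}
Given a natural family of finite type meromorphic maps and a small ball $U\subset\Lambda$, the following are equivalent:
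\begin{enumerate}
\item the Julia set moves holomorphically over $U$, by a motion conjugating the dynamics;
\item all singular values are passive on $U$;
\item no map in $U$ has a non-persistent parabolic cycle.
\end{enumerate}
\end{thm}

The bifurcation locus is the complement of the union of the balls with these properties. On the shift locus all singular values are passive. Moreover, a map in $\Sh$ has no non-repelling cycle besides its attracting fixed point, by the classical relations between such cycles and singular orbits \cite{Berg}.

\begin{lem}[The hypersurface $\HH$]\label{lem:H}
In a M\"obius invariant natural family, $\HH$ is a hypersurface and $\HH\subsetneq\bif$.
\end{lem}

\begin{proof}
Since $G$ acts transitively on $\rs$, no singular value is equal to $\infty$ on an open set of parameters. Hence $\HH$ is a hypersurface, and it is contained in $\bif$.

Now take $f=f_\la$, a point $s\in S(f)$, and $z\in\C$ with $f(z)\notin S(f)$. Choose $M\in G$ with $M(s)=z$ and $M(f(z))=\infty$. Then $M\cdot\la\notin\HH$, and the singular value $z$ of $M\circ f$ is a pole. Postcomposing with a small translation moves this singular value but not the poles. So it is active, and $M\cdot\la\in\bif$.
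\end{proof}

\subsection{Currents, fluxes and moments}

Let $u$ be psh on a complex manifold $X$, and pluriharmonic on an open set $W$. The \emph{flux} of a loop $\gamma$ in $W$ is
\[
\Fl(\gamma):=\int_\gamma d^cu .
\]
As $d^cu$ is closed on $W$, the flux depends only on the free homotopy class of $\gamma$ in $W$.

\begin{lem}[Masses and moments]\label{lem:flux}
Let $D\subset\C$ be a disk, and let $\sigma$ be a holomorphic map from a neighbourhood of $\overline D$ to $X$ with $\sigma(\partial D)\subset W$. Let $\mu$ be the restriction to $D$ of the measure $dd^c(u\circ\sigma)$.
\begin{enumerate}
\item The mass of $\mu$ is $\Fl(\sigma|_{\partial D})$.
\item Suppose that $\sigma=\sigma_t$ depends holomorphically on $t$ in a connected complex manifold, always with $\sigma_t(\partial D)\subset W$. Then the mass of $\mu_t$ is constant, and $t\mapsto\int x^n\,d\mu_t(x)$ is holomorphic for every $n\geq0$.
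\end{enumerate}
\end{lem}

\begin{proof}
The function $u\circ\sigma$ is subharmonic, and it is harmonic near $\partial D$. So (1) is Stokes' formula, and the mass in (2) is constant by homotopy invariance. Near $\overline D$, the function $u\circ\sigma_t$ is the logarithmic potential of $\mu_t$ plus a harmonic function. Therefore
\[
\int x^n\,d\mu_t(x)=\frac1{\pi i}\int_{\partial D}x^n\,\frac{\partial(u\circ\sigma_t)}{\partial x}\,dx .
\]
The integrand on the right is holomorphic in $t$, because $u$ is pluriharmonic on $W$.
\end{proof}

\begin{lem}[Propagation along fibers]\label{lem:fiber}
Let $u$ be psh on a product $O\times Y$ of complex manifolds, with $Y$ connected. If $u(o,\cdot)$ is pluriharmonic for every $o\in O$, then $\supp dd^cu$ is a union of fibers $\{o\}\times Y$.
\end{lem}

\begin{proof}
In local product coordinates, the coefficients of $dd^cu$ form a positive Hermitian matrix of measures. Those with both indices in the directions of $Y$ vanish, by Fubini's theorem. Those with one index in these directions then vanish by positivity. Since the current is closed, the remaining coefficients have zero derivatives in the directions of $Y$. Thus $dd^cu$ is locally a pullback from $O$, and its support meets each fiber in an open and closed subset.
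\end{proof}

We also need two standard results; see \cite[Chapter III, \S2 and \S8]{Dem}. The second is a consequence of Siu's decomposition theorem \cite{Siu}.

\begin{thm}[Currents and hypersurfaces]\label{thm:siu}
Let $T$ be a closed positive $(1,1)$-current.
\begin{enumerate}
\item If $T$ is supported in a hypersurface with irreducible components $V_j$, then $T=\sum c_j[V_j]$ with $c_j\ge0$.
\item If $V$ is an irreducible hypersurface and $T=c[V]$ on an open set meeting $V$, then $T-c[V]$ is positive.
\end{enumerate}
\end{thm}

\subsection{Two facts about plane sets}

\begin{lem}[Connected preimages]\label{lem:connected}
Let $F$ be a non-constant meromorphic map on $\C$ with no singular value in $\D(a,2\rho)\setminus\{a\}$. Then $F^{-1}(\rs\setminus\overline\D(a,\rho))$ is connected.
\end{lem}

\begin{proof}
Let $\rho<\rho'<2\rho$. Since $F$ is a covering over $\D(a,2\rho)\setminus\{a\}$, the radial deformation retraction of $\overline\D(a,\rho')\setminus\{a\}$ onto its boundary circle lifts by $F$. Extending by the identity, we get a retraction of the connected set $\C\setminus F^{-1}(a)$ onto $F^{-1}(\rs\setminus\D(a,\rho'))$. The latter set is therefore connected. Now take the increasing union as $\rho'$ decreases to $\rho$.
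\end{proof}

\begin{lem}[A barrier]\label{lem:barrier}
Let $K\subset\C$ be compact with connected complement, and let $0\in\partial K$. There is a uniform limit $\phi$ of real harmonic polynomials on $K$ such that $\phi(0)=0$ and $\phi(y)\ge|y|$ for all $y\in K$.
\end{lem}

\begin{proof}
By the Walsh--Lebesgue theorem \cite[Chapter II, \S3]{Gam}, every continuous real function on $\partial K$ is a uniform limit of harmonic polynomials. Choose such polynomials $p_n$ converging to $|y|$ on $\partial K$. By the maximum principle they converge uniformly on $K$, to a function $\phi$ with $\phi(0)=0$. The maximum principle for the subharmonic functions $|y|-p_n$ gives $\phi\ge|y|$ on $K$.
\end{proof}

\section{Currents on a M\"obius orbit}\label{sec:orbit}

In this section we fix a transcendental meromorphic map $f$ and a finite set $A\subset\rs$ containing $S(f)$. The additional points of $A$ will be needed for Theorem C. We set
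\begin{align*}
\HH(A)&:=\{M\in G:\ \infty\in M(A)\},\\
\Sh(f,A)&:=\{M\in G:\ M(A)\text{ lies in the basin of an attracting fixed point of }M\circ f\}.
\end{align*}
The second set is open. Our aim is the following result.

\begin{thm}[Rigidity on one orbit]\label{thm:orbit}
If $u$ is psh on $G$ and pluriharmonic on $\Sh(f,A)$, then $u$ is pluriharmonic on $G\setminus\HH(A)$.
\end{thm}

Given $N\in G$, we may replace $f$, $A$ and $u$ by $N\circ f$, $N(A)$ and $M\mapsto u(MN)$. So we assume that $\infty\notin A$. Until the end of the section $\Sh$ stands for $\Sh(f,A)$, and fluxes refer to $u$ and $W=\Sh$.

\subsection{Nearly constant maps}

For $\eps\in\C^*$ and $b,h\in\C$, let $\Theta(\eps,b,h)\in G$ be the map
\[
w\longmapsto b+\frac{\eps}{w-h}.
\]
As $\eps\to0$, it converges to the constant $b$ away from $h$. Put
\[
B:=\{(b,h)\in\C\times(\C\setminus A):\ f(b)\ne h\}.
\]
This is a connected open set.

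\begin{lem}[Nearly constant maps are in the shift locus]\label{lem:degenerate}
For every compact $X\subset B$ there is $\eps_X>0$ such that $\Theta(\eps,b,h)\in\Sh$ whenever $(b,h)\in X$ and $0<|\eps|<\eps_X$.
\end{lem}

\begin{proof}
By compactness there is $r>0$ such that, for all $(b,h)\in X$, the sets $A$ and $f(\overline\D(b,r))$ avoid $\D(h,r)$. Let $M=\Theta(\eps,b,h)$ with $|\eps|<r^2/2$. Then $M\circ f$ maps $\D(b,r)$ into $\D(b,r/2)$, and $M(A)\subset\D(b,r/2)$. We conclude by the Schwarz lemma.
\end{proof}

Let $\gamma$ be a loop in $B$. For small constant $\eps\neq0$, the loops $\Theta(\eps,\gamma)$ lie in $\Sh$ and are freely homotopic there. We denote their common flux by $\Fl_0(\gamma)$. By Lemma~\ref{lem:degenerate}, it depends only on the free homotopy class of $\gamma$ in $B$.

We shall also need variable $\eps$. Suppose that $\gamma_n\to\gamma$ uniformly, and that $\eps_n$ are loops in $\C^*$ of winding number zero which tend uniformly to $0$. Then
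\begin{equation}\label{eq:limitflux}
\Fl\big(\Theta(\eps_n,\gamma_n)\big)=\Fl_0(\gamma)\qquad\text{for large }n.
\end{equation}
Indeed, we can deform $\gamma_n$ linearly to $\gamma$, and $\eps_n$ to a constant within a small punctured disk. This homotopy stays in $\Sh$ by Lemma~\ref{lem:degenerate}.

The complement of $B$ in $\C\times(\C\setminus A)$ is the graph $\Gamma$ of $f$ over $\C\setminus f^{-1}(A\cup\{\infty\})$. A \emph{meridian} is the oriented boundary of a closed holomorphic disk in $\C\times(\C\setminus A)$ which meets $\Gamma$ at exactly one point, interior to the disk, and transversally. All meridians are freely homotopic in $B$. To see this, shrink the disk and use the local coordinates $(b,h-f(b))$. The meridian becomes homotopic to a small circle $\theta\mapsto(b,f(b)+re^{i\theta})$, and such circles are homotopic to one another because $\Gamma$ is connected. We denote by $m$ the common value of $\Fl_0$ on meridians.

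\subsection{A family of lines}

For $(b,h)\in B$ and $\tau\in\C^*$, define $\ell_{b,h,\tau}:\C\to G$ by
\begin{equation}\label{eq:line}
\ell_{b,h,\tau}(x):\ w\longmapsto b+\frac{\tau}{(w-h)^{-1}-x}.
\end{equation}
This parametrizes the M\"obius maps $M$ with $M(h)=b$ and $M'(h)=\tau$. A direct computation gives
\begin{equation}\label{eq:linechart}
\ell_{b,h,\tau}(x)=\Theta\Big(-\frac{\tau}{x^2},\ b-\frac\tau x,\ h+\frac1x\Big)\qquad(x\ne0).
\end{equation}
By Lemma~\ref{lem:degenerate}, we have $\ell_{b,h,\tau}(x)\in\Sh$ for large $|x|$, locally uniformly in $(b,h,\tau)$. Hence
\[
\mu_{b,h,\tau}:=dd^c(u\circ\ell_{b,h,\tau})
\]
is a positive measure with compact support in $\C$. By Lemma~\ref{lem:flux}, its moments are holomorphic on $B\times\C^*$, and its mass is a finite constant $d$.

The next proposition is the step which fails for rational maps.

\begin{prop}[The graph carries no mass]\label{prop:graph}
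We have $m=0$.
\end{prop}

\begin{proof}
Fix $(b,h)\in B$ and an integer $n\geq 1$. Since $h\notin S(f)$, we can choose $n$ distinct simple solutions $z_1,\dots,z_n$ of $f(z)=h$. Surround them by pairwise disjoint closed disks $\overline D_k$ which contain neither $b$ nor another solution. Each loop $\partial D_k\times\{h\}$ is a meridian.

Substituting $x=\tau/(b-z)$ in \eqref{eq:linechart}, we obtain
\[
\ell_{b,h,\tau}\Big(\frac{\tau}{b-z}\Big)=\Theta\Big(-\frac{(b-z)^2}{\tau},\ z,\ h+\frac{b-z}{\tau}\Big).
\]
Let $z$ run along $\partial D_k$, and let $\tau\to\infty$. The first argument of $\Theta$ has winding number zero, because $b\notin\overline D_k$. By \eqref{eq:limitflux} and Lemma~\ref{lem:flux}, the image of $D_k$ under $z\mapsto\tau/(b-z)$ has $\mu_{b,h,\tau}$-mass $m$ when $|\tau|$ is large. These $n$ images are disjoint, so $0\le nm\le d$. As $n$ is arbitrary, $m=0$.
\end{proof}

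\subsection{Rescaling at a marked point}

We now let $\tau$ tend to $0$. Fix $h\in\C\setminus A$ and drop it from the notation. Write $A=\{s_1,\dots,s_q\}$, and set
\[
F:=\frac1{f-h},\qquad a_j:=\frac1{s_j-h},\qquad P:=f^{-1}(h),\qquad Z:=f^{-1}(A).
\]
The singular values of $F$ are among the $a_j$, and $(b,h)\in B$ if and only if $b\notin P$. For $M=\ell_{b,\tau}(x)$, the map $g=M\circ f$ and the points of $M(A)$ are
\begin{equation}\label{eq:g}
g(z)=b+\frac{\tau}{F(z)-x},\qquad v_j=b+\frac{\tau}{a_j-x}.
\end{equation}
In particular, the line meets $\HH(A)$ exactly at the points $x=a_j$.

Let $E:=P\cup Z\cup f^{-1}(\infty)$, a closed discrete subset of $\C$. Take $b\in\C\setminus E$ and put $a_0:=F(b)$. Choose $\rho>0$ such that the disks $\overline\D(a_j,2\rho)$, $0\le j\le q$, are pairwise disjoint and omit $0$. Then choose $r>0$ such that $|F-a_0|<\rho/2$ on $\overline\D(b,r)$, and put $\tau_0:=\rho r/8$. The same $\rho$ and $r$ can be used for all nearby $b$. For $1\le j\le q$ and $0<\eta\le\rho$, let
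\[
K_j(\eta):=\{0\}\cup\{y\in\C^*:\ |F(b+1/y)-a_j|\le\eta\}.
\]
By the choice of $r$, this is a compact subset of $\D(0,1/r)$.

\begin{lem}[Location of the mass]\label{lem:location}
Let $0<\eta\le\rho$ and $0<|\tau|<\eta r/8$. Then $\ell_{b,\tau}(x)\in\Sh$ for every $x$ outside
\[
\D(a_0,\rho)\cup\bigcup_{j=1}^q\big(a_j-\tau K_j(\eta)\big).
\]
Moreover, $\mu_{b,\tau}(\D(a_0,\rho))=0$.
\end{lem}

\begin{proof}
Assume $|x-a_0|\ge\rho$. On $\D(b,r)$ we have $|F-x|>\rho/2$, hence $|g-b|<r/4$. So $\D(b,r)$ lies in the basin of an attracting fixed point of $g$. By \eqref{eq:g}, this disk contains $v_j$ unless $|x-a_j|\le|\tau|/r$.

In the remaining case, write $x=a_j-\tau y$ with $|y|\le1/r$, and suppose that $y\notin K_j(\eta)$. Then $v_j=b+1/y$, and
\[
|F(v_j)-x|>\eta-|\tau y|>\eta/2 .
\]
Thus $g(v_j)\in\D(b,r)$, and $v_j$ is again in the basin. This proves the first assertion.

Taking $\eta=\rho$, we see that the circle $|x-a_0|=\rho$ is mapped into $\Sh$ for all $0<|\tau|<\tau_0$. So $\mu_{b,\tau}(\D(a_0,\rho))$ does not depend on $\tau$ in this range. As $x$ runs along the circle, $(b,h+1/x)$ describes a meridian, and $-\tau/x^2$ has winding number zero. Letting $\tau\to0$ in \eqref{eq:linechart} and using \eqref{eq:limitflux}, we find that this mass is $m$. It vanishes by Proposition~\ref{prop:graph}.
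\end{proof}

For $0<|\tau|<\tau_0$, let $\nu_{j,\tau}$ be the Riesz measure of the function
\[
y\longmapsto u\big(\ell_{b,\tau}(a_j-\tau y)\big),\qquad y\in\D(0,2/r).
\]
It is supported in $K_j(\rho)$, and $\mu_{b,\tau}$ is the sum over $j$ of the images of $\nu_{j,\tau}$ under $y\mapsto a_j-\tau y$. By Lemma~\ref{lem:flux}, the moments of $\nu_{j,\tau}$ are holomorphic in $\tau$. Its mass $c_j$ is independent of $\tau$ and locally constant in $b$, hence constant on the connected set $\C\setminus E$. We have
\begin{equation}\label{eq:total}
c_1+\dots+c_q=d.
\end{equation}

\begin{prop}[The rescaled limit]\label{prop:limit}
As $\tau\to0$, the measures $\nu_{j,\tau}$ converge weakly to $c_j\delta_0$.
\end{prop}

\begin{proof}
For $z\in Z$, put $y_z:=1/(z-b)$. By Lemma~\ref{lem:location}, every weak limit of $\nu_{j,\tau}$ is carried by
\[
\bigcap_{\eta>0}K_j(\eta)=\{0\}\cup\{y_z:\ F(z)=a_j\}.
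\]
Each $y_z$ is isolated in this set. Let $\Delta$ be a small disk around it. For small $\eta$ the circle $\partial\Delta$ avoids $K_j(\eta)$, and this remains true when $b$ moves slightly. So for small $\tau$ the mass $\nu_{j,\tau}(\Delta)$ is a flux. It is therefore a number $m_z\ge0$ independent of $\tau$, and locally constant in $b$. As $\C\setminus E$ is connected, $m_z$ does not depend on $b$. We have shown that $\sum_{z\in Z}m_z\le d$, and that
\begin{equation}\label{eq:weak}
\nu_{j,\tau}\longrightarrow\Big(c_j-\sum_{F(z)=a_j}m_z\Big)\delta_0+\sum_{F(z)=a_j}m_z\delta_{y_z}.
\end{equation}

It remains to prove that every $m_z$ is zero. The first moment $\Phi(b,\tau):=\int x\,d\mu_{b,\tau}(x)$ is holomorphic on $(\C\setminus P)\times\C^*$. Hence the coefficient $\Phi_1(b)$ of $\tau$ in its Laurent expansion is holomorphic on $\C\setminus P$. For $b\notin E$ and small $\tau$, we have
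\[
\Phi(b,\tau)=\sum_jc_ja_j-\tau\sum_j\int y\,d\nu_{j,\tau}(y).
\]
Together with \eqref{eq:weak}, this gives
\[
\Phi_1(b)=\sum_{z\in Z}\frac{m_z}{b-z}\qquad(b\in\C\setminus E).
\]
The $m_z$ are summable and $Z$ is closed and discrete. So the series defines a meromorphic function on $\C$, with residue $m_z$ at $z$. But $Z$ is disjoint from $P$, so $\Phi_1$ is holomorphic at every point of $Z$. Therefore $m_z=0$.
\end{proof}

We next show that the limit is already attained for $\tau\neq0$.

\begin{prop}[Concentration on $\HH(A)$]\label{prop:concentration}
For $b\in\C\setminus E$ and $0<|\tau|<\tau_0$, we have $\mu_{b,\tau}=\sum_jc_j\delta_{a_j}$.
\end{prop}

\begin{proof}
Fix $j$ and let $K=K_j(\rho)$. The map $z\mapsto1/(z-b)$ sends
\[
F^{-1}\big(\rs\setminus\overline\D(a_j,\rho)\big)\setminus\{b\}
\]
onto $\C\setminus K$. So $\C\setminus K$ is connected, by Lemma~\ref{lem:connected}. It contains the image of the unbounded set $P$, hence $0\in\partial K$. Let $\phi$ be given by Lemma~\ref{lem:barrier}, and set
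\[
I(\tau):=\int\phi\,d\nu_{j,\tau},\qquad0<|\tau|<\tau_0 .
\]
The measures $\nu_{j,\tau}$ are supported in $K$, have constant mass, and have holomorphic moments. Thus $I$ is a uniform limit of harmonic functions, and is harmonic. It is non-negative, and by Proposition~\ref{prop:limit} it tends to $c_j\phi(0)=0$ as $\tau\to0$. So $I$ extends harmonically to $\D(0,\tau_0)$ with a minimum at the origin, and $I\equiv0$. Since $\phi(y)\ge|y|$, we conclude that $\nu_{j,\tau}=c_j\delta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}

Keep $h$ fixed. The map $(b,\tau,x)\mapsto\ell_{b,\tau}(x)$ is a biholomorphism from $(\C\setminus P)\times\C^*\times\C$ onto the open set
\[
G_h:=\{M\in G:\ M(h)\ne\infty,\ f(M(h))\ne h\}.
\]
Its inverse is given by $b=M(h)$, $\tau=M'(h)$ and $x=M''(h)/(2M'(h))$. In these coordinates, $\HH(A)$ is the union of the connected hypersurfaces $\{x=a_j\}$.

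By Proposition~\ref{prop:concentration}, we have $\mu_{b,\tau}=\sum c_j\delta_{a_j}$ for all $(b,\tau)$ in some open ball $O$. Apply Lemma~\ref{lem:fiber} on $O\times(\C\setminus\{a_1,\dots,a_q\})$. Every fiber meets $\Sh$, so $dd^cu$ vanishes on this set. By Theorem~\ref{thm:siu}(1), it follows that $dd^cu=\sum c_j[x=a_j]$ on $O\times\C$.

By Theorem~\ref{thm:siu}(2), the current $dd^cu-\sum c_j[x=a_j]$ is positive on all of $G_h$. In other words, $u-\sum c_j\log|x-a_j|$ extends to a psh function there. Restricting to the lines, we get
\[
\mu_{b,\tau}\ge\sum_jc_j\delta_{a_j}\qquad\text{for all }(b,\tau)\in(\C\setminus P)\times\C^*.
\]
Both sides have mass $d$ by \eqref{eq:total}, so they are equal. Every line meets $\Sh$, and a second application of Lemma~\ref{lem:fiber} shows that $u$ is pluriharmonic on $G_h\setminus\HH(A)$.

Finally, for any $M\in G$ the map $f\circ M$ is not the identity. Hence the sets $G_h$, for $h\in\C\setminus A$, cover $G$. \qed

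\section{Classification of currents: proofs of Theorems A and C}\label{sec:main}

We pass from one orbit to a family of orbits, in a form which covers both theorems.

\begin{prop}[Families with marked points]\label{prop:marked}
Let $\{f_\xi\}_{\xi\in X}$ be a M\"obius invariant natural family of transcendental maps of finite type. Let $A_\xi\supset S(f_\xi)$ be finite sets which are locally the values of finitely many holomorphic maps to $\rs$, and which satisfy $A_{M\cdot\xi}=M(A_\xi)$. Let $T$ be a closed positive $(1,1)$-current on $X$, vanishing on the open set where $A_\xi$ lies in the basin of an attracting fixed point of $f_\xi$. Then $T$ is supported in $\{\xi:\infty\in A_\xi\}$.
\end{prop}

\begin{proof}
Take $\xi_0$ with $\infty\notin A_{\xi_0}$, and a coordinate ball $U$ around it. The map $\Psi(\xi,M)=M\cdot\xi$ is a submersion from $U\times G$ to $X$. The manifold $U\times G$ is Stein, and $H^2(U\times G,\R)=0$ because $G$ retracts onto $\mathrm{SO}(3)$. Hence $\Psi^*T=dd^cu$ for a psh function $u$ on $U\times G$.

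For each $\xi\in U$, the function $u(\xi,\cdot)$ is pluriharmonic on $\Sh(f_\xi,A_\xi)$. This set is non-empty by Lemma~\ref{lem:degenerate}, so $u(\xi,\cdot)\not\equiv-\infty$. By Theorem~\ref{thm:orbit}, it is pluriharmonic on $G\setminus\HH(A_\xi)$.

The set $G\setminus\HH(A_{\xi_0})$ is connected. Choose a relatively compact domain $Y$ in it which contains the identity and meets $\Sh(f_{\xi_0},A_{\xi_0})$. After shrinking $U$, we have $Y\cap\HH(A_\xi)=\varnothing$ for all $\xi\in U$. The fiber $\{\xi_0\}\times Y$ is not contained in $\supp dd^cu$, so by Lemma~\ref{lem:fiber} it is disjoint from it. Since $\Psi$ is a submersion, $\xi_0\notin\supp T$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have (3)$\Rightarrow$(1) by Lemma~\ref{lem:H}, and (1)$\Rightarrow$(2) since $\Sh\cap\bif=\varnothing$. If (2) holds, then Proposition~\ref{prop:marked} with $A_\la=S(f_\la)$ shows that $T$ is supported in $\HH$. Theorem~\ref{thm:siu}(1) then gives (3). The last assertion follows because $\HH\ne\bif$.
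\end{proof}

\begin{proof}[Proof of Corollary B]
For (1), apply Theorem A to $dd^cu$, where $u$ is the given function. If some $c_j$ were positive, $u$ would be unbounded below near $\HH_j$. For (2), let $V$ be a hypersurface disjoint from $\Sh$. Theorem A applied to $[V]$ gives $V\subset\HH$. Finally, the only non-repelling cycle of a map in $\Sh$ is its attracting fixed point.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $X=\Lambda\times\rs$, with the action $M\cdot(\la,z)=(M\cdot\la,M(z))$. Set $f_{(\la,z)}=f_\la$ and $A_{(\la,z)}=S(f_\la)\cup\{z\}$. The set of $(\la,z)$ such that $z$ is in an attracting basin of $f_\la$ is open, hence disjoint from $\mathcal J$. So Proposition~\ref{prop:marked} applies. It remains to note that $\infty\in A_{(\la,z)}$ if and only if $z=\infty$ or $\la\in\HH$.
\end{proof}

\section{A local obstruction: proof of Theorem D}\label{sec:local}

In this section we construct a family in which a small loop of parameters carries a piece of the bifurcation locus to a different piece. Repeating the loop produces infinitely many disjoint pieces of equal mass in a compact set. They are indexed by the sheets of a logarithmic tract, which the loop shifts by one. For maps with two asymptotic values, such a shift, induced by a loop of multipliers, appears in the wringing map of Astorg, Benini and Fagella \cite[\S4.5]{ABF3}.

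\subsection{The family}

Let $V=\D(\pi i,1)$ and $V'=\D(\pi i,2)$. Given small constants $\kappa,\eps>0$, define for $\la=(t,s)\in V\times\D$
\[
g_\la(z):=R_\la(e^z),\qquad
R_{t,s}(w):=\eps\left(\frac{t-\eps\kappa}{w+\eps}+\frac{(3\pi i+s)\,w}{1+\eps w}+\frac{\kappa}{w+1}\right).
\]
The asymptotic values of $g_\la$ are $R_\la(0)=t$ and $R_\la(\infty)=3\pi i+s=:v$. The points $\pi i$ and $3\pi i$ are simple poles of $g_\la$, with residue $-\eps\kappa$.

\begin{lem}[Choice of the constants]\label{lem:constants}
One can choose $\kappa$, $\eps$ and a bidisk $O\subset V\times\D$ with the following properties.
\begin{enumerate}
\item For $\la\in V\times\D$, we have $|g_\la|<1/2$ on $\overline\D$ and on the annulus $\{1/2\le|z-\pi i|\le2\}$. In particular, both sets lie in the basin of one attracting fixed point.
\item For $\la\in V\times\D$, there is an inverse branch $\alpha_\la:V'\to\D(\pi i,1/2)$ of $g_\la$, holomorphic in $\la$.
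\item Over $O$ the family is natural. Its singular values are $t$, $v$ and four critical values in $\D$.
\item The equation $\alpha_{t,0}(t)=t$ has a unique solution $t_0\in V$, and $\la_0:=(t_0,0)\in O$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\eps\to0$, the map $R_{t,s}/\eps$ converges, in the space of rational maps of degree three, to
\[
\frac tw+(3\pi i+s)w+\frac{\kappa}{w+1}.
\]
Take $(t,s)=(\pi i,0)$ and $\kappa$ small. This map has two critical points near $\pm1/\sqrt3$ and two near $-1$. The critical values are
\[
\pm2\sqrt3\,\pi i+O(\kappa)\qquad\text{and}\qquad-4\pi i\pm2\sqrt{2\pi i\kappa}+O(\kappa).
\]
Fix $\kappa$ so that they are distinct. Then there is a bidisk $O$ centered at $(\pi i,0)$ such that, for $\la\in O$ and all small $\eps$, the map $R_\la$ has degree three and four distinct critical values, of size $O(\eps)$. These values, together with $t$ and $v$, are six distinct points, and the multiplicities of $R_\la$ over each of them do not vary. Hence the six points and their preimages under $g_\la$ move holomorphically. Theorem~\ref{thm:natural} gives (3).

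As $\eps\to0$, the maps $g_\la$ tend to $0$ on $\overline\D$ and on compact subsets of $\overline{V'}\setminus\{\pi i\}$, uniformly in $\la$. This gives (1). The only pole in $\overline{V'}$ is $\pi i$. By the argument principle, each point of $V'$ has exactly one preimage in $\D(\pi i,1/2)$, counted with multiplicity. This gives (2). Moreover, $\alpha_\la\to\pi i$ uniformly as $\eps\to0$. Finally, $t\mapsto\alpha_{t,0}(t)$ maps $V$ into a compact subset of itself. So it has a unique fixed point, which tends to $\pi i$ as $\eps\to0$. This gives (4).
\end{proof}

At $\la_0$, the asymptotic value $t$ is a repelling fixed point and $v$ is a pole. The key statement is the following.

\begin{prop}[A spiralling family of disks]\label{prop:spiral}
Let $\Omega\subset O$ be a bidisk centered at $\la_0$. There are a half-strip $\Sigma=\{|\operatorname{Re}\omega|<1/4,\ \operatorname{Im}\omega>C\}$ and a holomorphic map $\la(\omega,\xi)$, from a neighbourhood of $\Sigma\times\overline V$ to $\Omega$, such that:
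\begin{enumerate}
\item $\la(\Sigma\times\partial V)$ lies in the shift locus;
\item $\la$ is a local biholomorphism on $\Sigma\times V$;
\item for each $\omega\in\Sigma$, the map $(n,\xi)\mapsto\la(\omega+2\pi in,\xi)$ is injective on $\N\times V$, and takes values in a compact subset of one disk $\Omega\cap\{t=\mathrm{const}\}$;
\item $\la(\Sigma\times V)$ meets $\bif$.
\end{enumerate}
\end{prop}

We first explain how it implies the theorem.

\begin{proof}[Proof of Theorem D]
Let $T$ be a closed positive $(1,1)$-current near $\la_0$, supported in $\bif$. Write $T=dd^cu$ on a small bidisk $\Omega$ centered at $\la_0$, and apply Proposition~\ref{prop:spiral}. By (1) and Lemma~\ref{lem:flux}, the Riesz mass of $\xi\mapsto u(\la(\omega,\xi))$ on $V$ does not depend on $\omega$.

The restriction of $u$ to the disk in (3) is not identically $-\infty$, since this disk meets the shift locus. Its Riesz measure is thus finite on compact sets. By (3), one compact set contains infinitely many disjoint disks of the same mass, so this mass is zero.

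Hence $u\circ\la$ is harmonic in $\xi$ on $V$ for every $\omega$. By (1) and Lemma~\ref{lem:fiber}, it is pluriharmonic on $\Sigma\times V$. By (2), $T$ vanishes on the open set $\la(\Sigma\times V)$. This set meets $\bif$ by (4), so $T$ is not a bifurcation current.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spiral}}

Write $\alpha_t:=\alpha_{t,0}$. We shall use two further inverse branches, defined over a small disk $N$ centered at $t_0$, with $\overline N\times\{0\}\subset\Omega$.

First, $t=R_{t,0}(0)$ is not a critical value. So for $(t,y)\in N\times N$ there is a branch $W(t,y)$ of $R_{t,0}^{-1}(y)$ of the form
\begin{equation}\label{eq:W}
W(t,y)=(y-t)e^{\beta(t,y)},
\end{equation}
with $\beta$ holomorphic. Second, the function $s\mapsto g_{t,s}(3\pi i+s)$ has a simple pole at $s=0$. So it has an inverse $s=\sigma(t,x)$, holomorphic for $t\in N$ and $|x|$ large. The map $\sigma(t,\cdot)$ is injective, and tends to $0$ as $x\to\infty$, uniformly in $t$.

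\smallskip
\noindent\emph{Step 1: a small loop for $t$.}
For $k\ge1$ and $\zeta\in V'$, the map $t\mapsto\alpha_t^k(\zeta)$ sends $V$ into $\D(\pi i,1/2)$. It has a unique fixed point $t_k(\zeta)$, which is attracting and therefore holomorphic in $\zeta$. The function $t_k$ is injective, since $t=t_k(\zeta)$ implies $\zeta=g_{t,0}^k(t)$.

By the Schwarz lemma, $\alpha_t^k$ converges to the fixed point of $\alpha_t$ as $k\to\infty$, uniformly on $V'$ and in $t$. So any limit value $t_*$ of the functions $t_k$ satisfies $\alpha_{t_*}(t_*)=t_*$. Hence $t_k\to t_0$ uniformly. We fix $k$ so large that $t=t_k(\zeta)$ and $\alpha_t^{k+1}(\xi)$ belong to $N$ for all $\zeta,\xi\in V'$.

For $(\omega,\xi)$ in a neighbourhood of $\{|\operatorname{Re}\omega|\le1/4\}\times\overline V$, we put
\[
\zeta=\pi i+e^\omega,\qquad t=t_k(\zeta),\qquad y=\alpha_t^{k+1}(\xi).
\]
These functions are $2\pi i$-periodic in $\omega$.

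\smallskip
\noindent\emph{Step 2: lifting to the tract.}
We have $y-t=\alpha_t^k(\alpha_t(\xi))-\alpha_t^k(\zeta)$. The difference quotient of the univalent map $\alpha_t^k$ is a non-vanishing holomorphic function on the polydisk $V\times V'\times V'$, so it has a holomorphic logarithm. Moreover
\[
\alpha_t(\xi)-\zeta=-e^\omega\big(1-e^{-\omega}(\alpha_t(\xi)-\pi i)\big),\qquad|e^{-\omega}(\alpha_t(\xi)-\pi i)|<1 .
\]
With \eqref{eq:W}, this shows that $W(t,y)=e^x$, where
\[
x=\omega+\chi(\omega,\xi)
\]
and $\chi$ is holomorphic and $2\pi i$-periodic in $\omega$. In particular, $\chi$ is bounded on $\{|\operatorname{Re}\omega|\le1/4\}\times\overline V$. For $C$ large and $\omega\in\Sigma$ we can therefore define
\[
\la(\omega,\xi):=(t,s),\qquad s=\sigma(t,x).
\]
Then $s\to0$ uniformly as $\operatorname{Im}\omega\to+\infty$. For $C$ large, the values of $\la$ lie in a compact subset of $\Omega$. By construction $g_\la(v)=x$, and so
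\begin{equation}\label{eq:second}
g_\la^2(v)=R_{t,s}\big(W(t,y)\big)=y+O(s),
\end{equation}
uniformly on $\Sigma\times\overline V$.

\smallskip
\noindent\emph{Step 3: the four properties.}
Let $\xi\in\partial V$. The points $g_{t,0}^k(t)=\zeta$ and $g_{t,0}^{k+1}(y)=\xi$ lie in the annulus of Lemma~\ref{lem:constants}(1). So $t$ and $y$ are in the basin of the attracting fixed point of $g_{t,0}$. This is an open condition, and $(t,y)$ ranges over a compact set. By \eqref{eq:second}, if $C$ is large then $t$ and $v$ are in the corresponding basin of $g_\la$. So are the critical values, and (1) follows.

Fix $\omega$, and hence $t$. The coordinate $s$ of $\la(\omega+2\pi in,\xi)$ determines $x$. In turn $e^x=W(t,y)$ determines $y$, hence $\xi$, and then $x$ determines $n$. This proves (3). Since $t$ is a locally injective function of $\omega$ alone, it also shows that $\la$ is locally injective, which proves (2).

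Finally, fix $\omega$ with large imaginary part, and consider on $\overline V$ the function
\[
\xi\longmapsto g_\la^2(v)-\alpha_\la^{k+1}(\pi i),\qquad\la=\la(\omega,\xi).
\]
By \eqref{eq:second}, it differs by $O(s)$ from $\alpha_t^{k+1}(\xi)-\alpha_t^{k+1}(\pi i)$. The latter vanishes at $\xi=\pi i$, and its modulus on $\partial V$ has a positive lower bound independent of $\omega$. By Rouch\'e's theorem, our function has an isolated zero in $V$. At the corresponding parameter $g_\la^{k+3}(v)$ is the pole $\pi i$, and this relation does not persist. So $v$ is active there, which proves (4). \qed

\section{Entire maps: proof of Theorem E}\label{sec:entire}

Let $\{f_\la\}_{\la\in\Lambda}$ be a natural family of transcendental entire maps of finite type. We show that parabolic cycles define closed hypersurfaces, in contrast with Corollary B. Let
\[
P_n:=\{(\la,z)\in\Lambda\times\C:\ f_\la^n(z)=z\},\qquad\rho_n(\la,z):=(f_\la^n)'(z),
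\]
and let $\pi$ be the projection to $\Lambda$. The set $P_n$ is a hypersurface, and the fibers of $\pi$ on it are discrete. The following lemma is a form of the theorem of Eremenko and Lyubich that cycles cannot escape to infinity \cite[Theorem 2]{EL}, and its proof uses their expansion estimate.

\begin{lem}[Non-repelling cycles stay bounded]\label{lem:proper}
The projection $\pi$ is proper on $P_n\cap\{|\rho_n|\le1\}$.
\end{lem}

\begin{proof}
Otherwise this set contains a sequence $(\la_k,z_k)$ with $\la_k\to\la_*\in\Lambda$ and $z_k\to\infty$. If some point of the cycle of $z_k$ stayed bounded along a subsequence, so would its images, since $(\la,z)\mapsto f_\la(z)$ is continuous with values in $\C$. Hence the whole cycle tends to infinity.

Choose $R$ such that $\D(0,R/2)$ contains $f_{\la_k}(0)$ and the finite singular values of $f_{\la_k}$, for all $k$. By \cite[Lemma 1]{EL},
\[
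\left|\frac{zf_{\la_k}'(z)}{f_{\la_k}(z)}\right|\ge\frac1{4\pi}\log\frac{|f_{\la_k}(z)|}{R}\qquad\text{whenever }|f_{\la_k}(z)|>R .
\]
Multiplying along the cycle gives $|\rho_n(\la_k,z_k)|\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $Y$ be an irreducible component of some $P_n$ on which $\rho_n$ is not constant, and let $w$ be a root of unity. The set $Y\cap\{\rho_n=w\}$ is empty or has pure dimension $\dim\Lambda-1$. By Lemma~\ref{lem:proper}, $\pi$ is proper on it, with finite fibers. By Remmert's proper mapping theorem, its image is empty or a hypersurface of $\Lambda$. Let $V_1,V_2,\dots$ be the countably many hypersurfaces obtained in this way. We claim that
\begin{equation}\label{eq:closure}
\bif=\overline{\textstyle\bigcup_jV_j}.
\end{equation}

Suppose that a small ball avoids every $V_j$. Then the multiplier of each parabolic cycle over this ball is constant on every component of $P_n$ through the cycle. So all parabolic cycles are persistent, and the ball avoids $\bif$ by Theorem~\ref{thm:stab}.

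Conversely, let $(\la_0,z_0)\in Y\cap\{\rho_n=w\}$, and suppose that the Julia set moves holomorphically over a ball $U\ni\la_0$. Let $Y'$ be an irreducible local branch of $Y$ at $(\la_0,z_0)$ with $\pi(Y')\subset U$. Since $\rho_n$ is not constant on $Y'$, this branch contains both attracting and repelling periodic points. Let $(\la_1,z_1)\in Y'$ be repelling, and let $z(\la)\in J(f_\la)$ be its holomorphic motion over $U$. Near $(\la_1,z_1)$, the set $P_n$ is the graph of $z(\cdot)$, by the implicit function theorem. As $Y'$ is irreducible, it is contained in this graph. Thus $Y'$ contains no attracting point, a contradiction. This proves \eqref{eq:closure}.

Exhaust $\Lambda$ by compact sets $X_j$, and choose $\eps_j>0$ such that $\eps_j[V_j]$ has mass at most $2^{-j}$ on $X_j$, for a fixed Hermitian metric. The series $\sum_j\eps_j[V_j]$ converges to a closed positive $(1,1)$-current. By \eqref{eq:closure}, its support is $\bif$.
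\end{proof}

\end{document}
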